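\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short road to the theorem of Cantor, Bernstein and Young]{A short constructive road to the theorem\\ of Cantor, Bernstein and Young}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Veldman's intuitionistic form of the theorem that countable sets are sets of uniqueness for trigonometric series. One inequality shows both that a certain point is apart from all exceptional points and that the series does not converge to $0$ there. The proof needs no symmetric derivatives, no Cantor-Schwarz Lemma and no Fan Theorem. It is also valid classically.
\end{abstract}
\maketitle

\section{Introduction}

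In 1870, G.~Cantor showed that a trigonometric series converging to $0$ everywhere has only zero coefficients, see \cite{cantor70}. Almost forty years later, F.~Bernstein \cite{bernstein} and W.H.~Young \cite{young} found that countably many exceptional points may be allowed. The standard proof, see \cite[Chapter IX]{zygmund}, integrates the series twice, proves Riemann's two results on the second differences of the resulting function, and applies an extension of a lemma of H.A.~Schwarz to show that this function is linear.

W.~Veldman \cite{veldman} carried this argument over to intuitionistic mathematics. There, a continuous function on a closed interval need not attain a maximum, and a point that is to avoid a countable set has to be constructed. We use his terminology. Real numbers $x,y$ are \textit{apart} if $|x-y|>0$. A subset $\mathcal X$ of $[-\pi,\pi]$ is \textit{co-enumerable} if there are reals $y_1,y_2,\ldots$ such that $\mathcal X$ contains each point of $[-\pi,\pi]$ that is apart from every $y_k$. Given reals $b_0,a_1,b_1,\ldots$, write
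$$A_0(x):=\tfrac12 b_0,\qquad A_n(x):=a_n\sin nx+b_n\cos nx\quad(n>0).$$
The set $\mathcal X$ \textit{guarantees uniqueness} if all the coefficients vanish whenever $\sum_{n\ge0}A_n(x)$ converges to $0$ at each point of $\mathcal X$. The main result of \cite{veldman}, Theorem 9.6, says that co-enumerable sets have this property.

We prove that theorem by a shorter route. The idea is to use the means
$$\sigma_h(x)=\sum_{n\ge0}\frac{A_n(x)}{1+n^2h^2}\qquad(0<h\le1).$$
They obey a maximum principle: if $\sigma_1$ is greatest at $z$, then $\sigma_h(z)\ge\sigma_1(z)$ for all $h$. So the series cannot converge to $0$ at a positive maximum of $\sigma_1$. To keep the maximum away from the exceptional points, we first make a small sharp dent in $\sigma_1$ at each of them.

We reason with intuitionistic logic and allow ourselves successive choices of rational numbers, as in \cite{bishop}. We take for granted only elementary calculus. Recall that $x\le0$ is equivalent to $\neg(x>0)$, so weak inequalities and equalities between reals may be proved by contradiction.

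Section 2 contains two limits and Section 3 the maximum principle. In Section 4 we prove the theorem. Section 5 deduces from it Veldman's uniqueness theorems for closed exceptional sets. Section 6 compares the proof with earlier ones and names the sources of its ingredients.

\section{Two limits}

\begin{lemma}\label{L:limits}
Let $u_0,u_1,\ldots$ be reals converging to $0$. For $0<h<1$, define $s(h):=\sum_{n\ge0}u_n/(1+n^2h^2)$. Then:
\begin{enumerate}[\upshape (i)]
\item $\lim_{h\to0}h\,s(h)=0$;
\item if $\sum_{n\ge0}u_n=0$, then $\lim_{h\to0}s(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider weights $w_n(h)\ge0$ with sum at most $3$, each of which tends to $0$ with $h$. If $t_n\to0$, then $\sum_n w_n(h)t_n$ tends to $0$ with $h$. Indeed, if $|t_n|\le\delta$ for $n>N$, the terms with $n>N$ contribute at most $3\delta$, and the finitely many others tend to $0$. We use this twice, writing $r_n:=1/(1+n^2h^2)$.

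(i) Take $t_n:=u_n$ and $w_n:=hr_n$. Note that $\sum_n hr_n\le h+\int_0^\infty\frac{dt}{1+t^2}<3$.

(ii) Take $t_n:=u_0+\dots+u_n$ and $w_n:=r_n-r_{n+1}$. These weights are positive and have sum $1$, and summation by parts gives $s(h)=\sum_n w_nt_n$.
\end{proof}

\section{A maximum principle}

\subsection{An operator}
Let $f:\mathbb R\to\mathbb R$ be bounded and uniformly continuous. For $0<h<1$, define
$$M_hf(x):=\frac12\int_0^\infty\bigl(f(x+ht)+f(x-ht)\bigr)e^{-t}\,dt,
\qquad
P_hf:=\frac{f-(1-h^2)M_hf}{h^2}.$$
The number $M_hf(x)$ is an average of values of $f$. Hence the linear operator $P_h$ may be applied term by term to a uniformly convergent series. It also commutes with translations.

\begin{lemma}\label{L:two}
For $0<h<1$ and every integer $n\ge0$,
$$P_h(\cos nx)=\frac{1+n^2}{1+n^2h^2}\cos nx
\qquad\text{and}\qquad
P_h\bigl(e^{-|x|}\bigr)=\frac1h\,e^{-|x|/h}.$$
\end{lemma}

\begin{proof}
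The first formula follows from
$$M_h(\cos nx)=\cos nx\int_0^\infty e^{-t}\cos(nht)\,dt=\frac{\cos nx}{1+n^2h^2}.$$
Both sides of the second are even and continuous, so it suffices to consider $x\ge0$. Split the integral
$M_h(e^{-|x|})=\frac1{2h}\int_{-\infty}^\infty e^{-|x-s|}e^{-|s|/h}\,ds$
at $s=0$ and at $s=x$. This gives
$$M_h\bigl(e^{-|x|}\bigr)=\frac{e^{-x}}{2(1+h)}+\frac{e^{-x}-e^{-x/h}}{2(1-h)}+\frac{e^{-x/h}}{2(1+h)}
=\frac{e^{-x}-he^{-x/h}}{1-h^2},$$
and the formula follows.
\end{proof}

\subsection{A substitute for the maximum}
If $f$ is greatest at $z$, then $M_hf(z)\le f(z)$, and so $P_hf(z)\ge f(z)$ for all $h$. We may be unable to find such a point, but there is always one that is nearly as good. We obtain it by the iteration that proves the variational principle of Borwein and Preiss \cite{bp}.

\begin{lemma}\label{L:max}
Let $f:\mathbb R\to\mathbb R$ be bounded and uniformly continuous, and let $p\in\mathbb R$ and $\varepsilon>0$ be given. There exists $z$ such that $P_hf(z)\ge f(p)-3\varepsilon$ for all $h$ in $(0,1)$.
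\end{lemma}

\begin{proof}
Start with $f_0:=f$ and $x_0:=p$. For $j=1,2,\ldots$, define
$$f_j(x):=f_{j-1}(x)-\varepsilon2^{-j}(x-x_{j-1})^2$$
and find a rational $x_j$ such that
\begin{equation}\label{E:near}
f_j(x)\le f_j(x_j)+\varepsilon8^{-j}\quad\text{for all }x.
\end{equation}
This only requires comparing approximate values on a finite grid, because $f_j$ is uniformly continuous on bounded intervals and tends to $-\infty$ as $|x|\to\infty$. Taking $x=x_{j-1}$ in \eqref{E:near}, we get
\begin{equation}\label{E:loss}
f_j(x_j)\ge f_{j-1}(x_{j-1})-\varepsilon8^{-j}.
\end{equation}
By \eqref{E:near} and \eqref{E:loss}, for $j\ge1$,
$$\varepsilon2^{-j-1}(x_{j+1}-x_j)^2=f_j(x_{j+1})-f_{j+1}(x_{j+1})\le2\varepsilon8^{-j}.$$
So $|x_{j+1}-x_j|\le2^{1-j}$, and the points $x_j$ converge to a point $z$. By \eqref{E:loss}, $f(x_j)\ge f_j(x_j)\ge f(p)-\varepsilon$, and therefore $f(z)\ge f(p)-\varepsilon$.

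The difference $f-f_j$ is a quadratic polynomial with leading coefficient below $\varepsilon$. Using \eqref{E:near} at $x_j+t$ and $x_j-t$, we find, for every $t$,
$$\tfrac12\bigl(f(x_j+t)+f(x_j-t)\bigr)\le f(x_j)+\varepsilon t^2+\varepsilon8^{-j}.$$
In the limit, $\frac12\bigl(f(z+t)+f(z-t)\bigr)\le f(z)+\varepsilon t^2$. As $\int_0^\infty t^2e^{-t}dt=2$, it follows that $M_hf(z)\le f(z)+2\varepsilon h^2$. Hence $P_hf(z)\ge f(z)-2\varepsilon\ge f(p)-3\varepsilon$.
\end{proof}

\section{Co-enumerable sets guarantee uniqueness}

\subsection{Cosine series whose coefficients tend to $0$}

\begin{lemma}\label{L:cos}
Let $c_0,c_1,\ldots$ be reals converging to $0$, and let $y_1,y_2,\ldots$ be any reals. If $\sum_{n\ge0}c_n\cos nx=0$ for each real $x$ apart from every $y_k$, then $c_n=0$ for all $n$.
\end{lemma}

\begin{proof}
For $0<h\le1$, define $\sigma_h(x):=\sum_{n\ge0}c_n\cos nx/(1+n^2h^2)$. This series converges uniformly in $x$.

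Suppose $\sigma_1(p)>0$ for some $p$. Put $\varepsilon:=\frac15\sigma_1(p)$ and
$$f(x):=\sigma_1(x)-\varepsilon\sum_{k\ge1}2^{-k}e^{-|x-y_k|}.$$
The function $f$ is bounded and uniformly continuous, and $f(p)\ge4\varepsilon$. Lemma \ref{L:max} gives $z$ such that $P_hf(z)\ge\varepsilon$ for all $h$ in $(0,1)$. By Lemma \ref{L:two}, this says:
\begin{equation}\label{E:key}
\sigma_h(z)\ \ge\ \varepsilon+\frac{\varepsilon}{h}\sum_{k\ge1}2^{-k}e^{-|z-y_k|/h}\qquad(0<h<1).
\end{equation}

Let $k$ be given. By Lemma \ref{L:limits}(i), there is $h$ such that $h\sigma_h(z)<\varepsilon2^{-k}e^{-1}$, and then \eqref{E:key} gives $|z-y_k|>h$. Thus $z$ is apart from every $y_k$, and $\sum_n c_n\cos nz=0$. By Lemma \ref{L:limits}(ii), $\sigma_h(z)$ tends to $0$ with $h$. This contradicts \eqref{E:key}.

So $\sigma_1\le0$ everywhere. The same argument applies to the coefficients $-c_n$, so $\sigma_1=0$ everywhere. Multiplying the series for $\sigma_1$ by $\cos nx$ and integrating term by term over $[-\pi,\pi]$, we obtain $c_n=0$.
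\end{proof}

\subsection{The general case}
As in \cite{veldman}, the reduction uses the symmetrization of Riemann and Kronecker.

\begin{theorem}[Veldman]\label{T:main}
If $\mathcal X\subseteq[-\pi,\pi]$ is co-enumerable, then $\mathcal X$ guarantees uniqueness.
\end{theorem}

\begin{proof}
Assume that $\sum_nA_n(x)=0$ for each $x$ in $[-\pi,\pi]$ apart from all of $y_1,y_2,\ldots$. List the numbers $y_k+2\pi m$ and $\pi+2\pi m$, for $k\ge1$ and $m\in\mathbb Z$, as $v_1,v_2,\ldots$. Call a real $x$ \textit{free} if it is apart from every $v_k$. If $x$ is free, finitely many comparisons with odd multiples of $\pi$ yield $m$ such that $x-2\pi m\in(-\pi,\pi)$. This point is apart from every $y_k$. By periodicity, $\sum_nA_n(x)=0$ for every free $x$.

Fix a free $x$ and define $c_n:=A_n(x)$. Then $c_n\to0$, and
$$A_n(x+t)+A_n(x-t)=2c_n\cos nt.$$
If $t$ is apart from all the numbers $\pm(v_k-x)$, then $x+t$ and $x-t$ are free, so $\sum_nc_n\cos nt=0$. By Lemma \ref{L:cos}, $A_n(x)=0$ for all $n$.

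Finally, every interval $[a,b]$ with $a<b$ contains a free point. To find one, pass, for $k=1,2,\ldots$, to the left or the right third of the current interval, choosing one that is at a positive distance from $v_k$, and take the common point of these intervals. By continuity, each $A_n$ vanishes identically, and so all coefficients are $0$.
\end{proof}

\section{Closed exceptional sets}

Constructively, the uniqueness theorems in Sections 6 and 8 of \cite{veldman} are not literally special cases of Theorem \ref{T:main}. We show how to recover them.

\subsection{Almost-enumerable sets}
A set $\mathcal E$ of reals is \textit{almost-enumerable} if there are reals $y_1,y_2,\ldots$ such that, for each $x$ in $\mathcal E$ and each sequence $\gamma$ of natural numbers, some $k$ satisfies $|x-y_k|<2^{-\gamma(k)}$. Section 8 of \cite{veldman} proves the next result by bar induction, for open $\mathcal X$ with located complement.

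\begin{corollary}
If $\mathcal X\subseteq[-\pi,\pi]$ and $[-\pi,\pi]\setminus\mathcal X$ is almost-enumerable, then $\mathcal X$ guarantees uniqueness.
\end{corollary}

\begin{proof}
Let the series converge to $0$ on $\mathcal X$. No point of $[-\pi,\pi]\setminus\mathcal X$ is apart from every $y_k$. So, in the proof of Theorem \ref{T:main}, we have $\neg\neg\bigl(\sum_nA_n(x)=0\bigr)$ for every free $x$. This suffices, since a double negation may be dropped from an assumption when the goal is a contradiction or an equality between reals. We drop it at $x$, when proving $A_n(x)=0$, and at $x+z$ and $x-z$, when deriving the contradiction in Lemma \ref{L:cos}. The hypothesis is used at no other points.
\end{proof}

\subsection{Eventually full sets}
For an open set $\mathcal H$, let $\mathcal H^+$ consist of the points $x$ for which some interval $(x-2^{-n},x+2^{-n})$ contains a point $y$ such that all its points apart from $y$ lie in $\mathcal H$. An open set $\mathcal G\subseteq(-\pi,\pi)$ is \textit{eventually full} if $(-\pi,\pi)$ belongs to the least class that contains $\mathcal G$ and is closed under $\mathcal H\mapsto\mathcal H^+$ and under unions of sequences.

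The next result includes \cite[Theorem 6.7]{veldman}. For this result only, we use the Heine-Borel Theorem: every covering of a closed bounded interval by open intervals has a finite subcovering. Intuitionistically, this follows from the Fan Theorem, see \cite[4.2.1]{veldman}. Like \cite{veldman}, we also use countable choice.

\begin{corollary}
An eventually full open set $\mathcal G\subseteq(-\pi,\pi)$ is co-enumerable, and hence guarantees uniqueness.
\end{corollary}

\begin{proof}
Call a bounded open interval \textit{good} if all its points apart from the terms of some sequence lie in $\mathcal G$. Let $\mathcal L$ be the union of the good intervals, and note that $\mathcal G\subseteq\mathcal L$. Every bounded open interval within $\mathcal L$ is good: it is the union of a sequence of closed intervals, each covered by finitely many good ones, and we may merge the corresponding sequences.

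If $(a,y)$ and $(y,b)$ are good, then so is $(a,b)$. Hence $\mathcal H\subseteq\mathcal L$ implies $\mathcal H^+\subseteq\mathcal L$. By induction, $(-\pi,\pi)\subseteq\mathcal L$, so $(-\pi,\pi)$ is good. It remains to add $-\pi$ and $\pi$ to its sequence.
\end{proof}

\section{Comments on earlier proofs}

\subsection{What has been removed}
Lemma \ref{L:limits} plays the part of Riemann's two results. Riemann's factors $(\sin nh/nh)^2$ oscillate, and their variation has to be estimated, see \cite[Section 3]{veldman}. Our factors decrease, so their differences telescope. Moreover, $\sigma_1$ is periodic and is shown directly to be zero. There are no endpoints to keep the maximum away from, and no linear or quadratic term to remove afterwards.

The greater saving concerns the exceptional points. The standard proof tilts a function by uncountably many slopes and shows that the function is differentiable at each resulting maximum. It infers that these maxima are distinct, so that one of them is not exceptional. Veldman makes this constructive in \cite[Lemmas 4.1 and 9.1--9.3]{veldman}, by a simultaneous construction of slopes and maxima, an embedding of Cantor space and a diagonal argument. His second proof, \cite[Lemma 9.5]{veldman}, combines the construction of slopes with the Heine-Borel Theorem. Here, one function and the inequality \eqref{E:key} replace all this, at the cost of the two integrals in Lemma \ref{L:two}.

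The saving remains if one reasons classically, and Lemma \ref{L:max} then becomes unnecessary. Replace each dent $e^{-|x-y_k|}$ by $\frac12\sum_{m\in\mathbb Z}e^{-|x-y_k-2\pi m|}$, which is still at most $1$. Then $f$ is periodic, and one lets $z$ be a point where $f$ is greatest.

Theorem \ref{T:main} has been proved without any of Brouwer's axioms. We do not count this as the main gain: Veldman's first proof calls on the Fan Theorem for the existence of suprema, and for Riemann's function uniform continuity would also provide them.

Two other departures from Cantor's argument should be mentioned. J.M.~Ash \cite{ash} integrates the series only once. G.~Kozma and A.~Olevski\u\i\ \cite{ko} avoid Riemann's function by using Rajchman's localization principle and Baire's theorem. Both arguments are classical and are given for series that converge everywhere.

\subsection{What has been borrowed}
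Dividing the coefficients by a quadratic expression in $n$ is Riemann's idea, and inspecting a maximum is Schwarz's, see \cite{cantor70}. The proof of Lemma \ref{L:limits} is the usual argument of Abel and Toeplitz. The identities of Lemma \ref{L:two} are instances of the resolvent equation for $d^2/dx^2$, and the use of resolvents together with a maximum principle is standard in the theory of Markov processes, see \cite[Chapters 1 and 4]{ek}. Perturbing a function by a small potential, to keep its maximum off an exceptional set, is familiar from the extended maximum principle of potential theory, see \cite[Section 3.6]{ransford}. The iteration in Lemma \ref{L:max} comes from \cite{bp}; for a constructive treatment of the related principle of Ekeland, see \cite{bridges}. What we contribute is the combination of these tools in \eqref{E:key}, which we have not seen before.

\begin{thebibliography}{99}

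\bibitem{ash} J.M.~Ash, A new proof of uniqueness for multiple trigonometric series, \textit{Proc. Amer. Math. Soc.} 107 (1989), 409--410; erratum, 108 (1990), 571.

\bibitem{bernstein} F.~Bernstein, Zur Theorie der trigonometrischen Reihe, \textit{Ber. Verh. K\"onigl. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Kl.} 60 (1908), 325--338.

\bibitem{bishop} E.~Bishop and D.S.~Bridges, \textit{Constructive Analysis}, Springer, 1985.

\bibitem{bp} J.M.~Borwein and D.~Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, \textit{Trans. Amer. Math. Soc.} 303 (1987), 517--527.

\bibitem{bridges} D.S.~Bridges, A constructive version of Ekeland's variational principle, arXiv:2606.10339, 2026.

\bibitem{cantor70} G.~Cantor, Beweis, dass eine f\"ur jeden reellen Werth von $x$ durch eine trigonometrische Reihe gegebene Function $f(x)$ sich nur auf eine einzige Weise in dieser Form darstellen l\"asst, \textit{J. Reine Angew. Math.} 72 (1870), 139--142.

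\bibitem{ek} S.N.~Ethier and T.G.~Kurtz, \textit{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{ko} G.~Kozma and A.~Olevski\u\i, Cantor uniqueness and multiplicity along subsequences, arXiv:1804.06902, 2018.

\bibitem{ransford} T.~Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{veldman} W.~Veldman, Retracing Cantor's first steps in Brouwer's company, arXiv:1612.02849, 2016.

\bibitem{young} W.H.~Young, A note on trigonometrical series, \textit{Messenger of Math.} 38 (1909), 44--48.

\bibitem{zygmund} A.~Zygmund, \textit{Trigonometric Series}, Vol.~I, second edition, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
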